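\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eLt}{e^{-t\L}}
\newcommand{\e}{\varepsilon}
\newcommand{\FL}{(-\Delta)^{\alpha/2}}

\title{\bf The phase diagram of fractal\\ Hamilton--Jacobi--KPZ equations\\
in the evaporation case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $q>0$, the large-time behavior of nonnegative
localized solutions of $u_t+\L u+|\nabla u|^q=0$ in $\R^N$, where $\L$ is a
L\'evy operator with $\alpha$-stable long jumps, $1<\alpha<2$. The data need
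not be small or symmetric. There are three critical exponents,
$q_e=\frac{N+\alpha}{N+\alpha+1}$, $q_*=\frac{N+2\alpha}{N+\alpha+1}$ and
$q_c=\frac{N+\alpha}{N+1}$. Solutions vanish in finite time if and only if
$q\le q_e$. For $q_e<q<q_*$ they approach an explicit solution of the inviscid
equation, whose initial datum is created by the jumps. For $q_*<q<q_c$ they
approach a very singular solution. We prove that this solution is unique and
that it exists for no other $q>1$. At $q_*$ and $q_c$ we find the logarithmic
corrections with their exact constants. All profiles are attained in relative
error, uniformly in $\R^N$. For $q_*<q\le q_c$ we also give a necessary and
sufficient condition on the initial datum for convergence in $L^1$.
\end{abstract}

\section{Introduction}

In the theory of Kardar, Parisi and Zhang \cite{KPZ}, the height of an
interface evolves under surface diffusion and a growth term which depends on
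the slope. If particles can also hop along the surface, the Laplacian has to be
replaced by the generator of a L\'evy process \cite{MW}. The mathematical study
of the large-time behavior of the resulting model
$u_t=-\L u+\lambda|\nabla u|^q$ was begun by Karch and Woyczy\'nski \cite{KW}.
This paper concerns the \emph{evaporation case} $\lambda<0$. After a rescaling,
the problem reads
\begin{gather}
u_t+\L u+|\nabla u|^q=0,\qquad x\in\R^N,\ t>0,\label{eq}\\
u(x,0)=u_0(x)\ge0,\label{ini}
\end{gather}
where $q>0$ and
\begin{equation}\label{L}
\L v(x)=-\operatorname{tr}\big(QD^2v(x)\big)
+\frac12\int_{\R^N}\big(2v(x)-v(x+y)-v(x-y)\big)\,\Pi(dy).
\end{equation}
The matrix $Q$ is nonnegative definite, and $\Pi$ is a symmetric L\'evy measure
with an $\alpha$-stable tail, $1<\alpha<2$. The model cases are $\L=\FL$ and
$\L=-\Delta+\FL$.

It is shown in \cite{KW} that the mass $M(t)=\int u(x,t)\,dx$ has a positive
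limit if $q>q_c=(N+\alpha)/(N+1)$, and that $u$ then resembles a multiple of
the $\alpha$-stable kernel. For $q\le q_c$, where the nonlinearity competes
with the diffusion, the conclusion of \cite{KW} is that $M(t)\to0$. Neither the
rate of evaporation nor the shape of the interface is identified there (see
\cite[Remark 2.5]{KW}), and we know of no later work which does so.

We answer both questions for all $q>0$. Set
\begin{equation}\label{crit}
q_e=\frac{N+\alpha}{N+\alpha+1}\ <\ 1\ <\
q_*=\frac{N+2\alpha}{N+\alpha+1}\ <\ q_c=\frac{N+\alpha}{N+1}
\end{equation}
and
\begin{equation}\label{exp}
\sigma=(N+\alpha+1)q-(N+\alpha),\qquad
\nu=\frac{N+\alpha-(N+1)q}{\alpha(q-1)}\quad(\text{if }q>1).
\end{equation}
For localized data the results are summarized in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Exponent & Order of $M(t)$ & Asymptotic profile\\
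\hline
$0<q\le q_e$ & $0$ for large $t$ & extinction in finite time\\
$q_e<q<q_*$ & $t^{-\alpha/\sigma}$ & inviscid, depends on $u_0$ through one constant\\
$q=q_*$ & $t^{-1}(\log t)^{(N+2)/(\alpha-1)}$ & inviscid, independent of $u_0$\\
$q_*<q<q_c$ & $t^{-\nu}$ & very singular solution\\
$q=q_c$ & $(\log t)^{-(N+1)/(\alpha-1)}$ & stable kernel, independent of $u_0$\\
$q>q_c$ & $1$ & stable kernel \cite{KW}\\
\hline
\end{tabular}
\end{center}

For $\L=-\Delta$ the picture is different. There a very singular solution
exists and is unique in the whole range $1<q<(N+2)/(N+1)$
\cite{BL,QW,BKoL,BD}, and it attracts all sufficiently localized solutions
\cite{BKL}. The critical case was settled in \cite{GL}. For $q=1$ solutions may
decay exponentially \cite{BRV}, and for every $q<1$ compactly supported data
become extinct \cite{BLSS}. Thus the second and third rows of the table are
produced by the hopping mechanism.

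The reason is the following law, proved in Section 4. Far from the origin,
\begin{equation}\label{law}
u(x,t)\approx\frac{A(t)}{|x|^{N+\alpha}},\qquad A'(t)=c_\alpha M(t),
\end{equation}
because the bulk of the solution keeps sending mass to distant points. The
gradient term, in turn, carries information from the tail back to the origin.
If $q\le q_*$, the bulk is eventually dictated by the tail which it deposited
earlier. The operator $\L$ then disappears from the limit equation, but it
selects the initial datum for that equation.

Among works on nonlocal equations, the closest to ours is that of Chen, V\'eron
and Wang \cite{CVW} on $u_t+\FL u+u^p=0$. They found that the stable tail
creates a second critical exponent, $p=1+\alpha/(N+\alpha)$, of which $q_*$ is
the analogue. They constructed a minimal very singular solution for
$1+\alpha/(N+\alpha)<p<1+\alpha/N$, and left open its uniqueness and the lower
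endpoint. Existence and regularity for fractional Hamilton--Jacobi equations
are studied in \cite{DI,APPS}. Convergence in relative error for the linear
fractional heat equation is proved in \cite{V}.

We borrow several ideas. Barriers with the tail $|x|^{-N-\alpha}$ and a moving
length scale were used for Fisher--KPP equations in \cite{CCR}. The rescaling
method goes back to \cite{KP}, and our mass estimates use an inequality from
\cite{BK}. The uniqueness proof follows the principle of Krasnosel'ski\u\i\ for
monotone concave operators \cite{Kr}.

Section 2 contains the assumptions and the main results. Comparison principles
and basic estimates are collected in Section 3, and Section 4 is devoted to
\eqref{law}. The range $q\le q_*$ is treated in Section 5, very singular
solutions in Section 6, and the asymptotics for $q>q_*$ in Section 7.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, and $B(x,r)$ for an open
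ball. Positive constants $C,c$ do not depend on $x$ and $t$, and may change
from line to line. The relation $f\asymp g$ means $cg\le f\le Cg$, and
$f\sim g$ means $f/g\to1$. A function of $r\ge0$ is identified with the
corresponding radial function on $\R^N$. Throughout,
\[
\beta=N+\alpha,\qquad \omega(x)=(1+|x|)^{-\beta},
\]
and $\chi$ is a fixed smooth radial function such that $0\le\chi\le1$,
$\chi(x)=0$ for $|x|\le1/2$, and $\chi(x)=1$ for $|x|\ge1$.

\section{Main results and comments}

Let $N\ge1$ and $1<\alpha<2$, and let $c_\alpha|y|^{-\beta}dy$ be the L\'evy
measure of $\FL$. Our assumption on the operator \eqref{L} is the following.
\begin{itemize}
\item The measure $\Pi$ has a density $J$ outside some ball, and
\begin{equation}\label{as}
\Pi(dy)\ge c_\alpha|y|^{-\beta}dy\ \text{ on }\R^N,\qquad
\lim_{|y|\to\infty}|y|^\beta J(y)=c_\alpha .
\end{equation}
\end{itemize}
Thus $\L=\FL+\K$, where $\K$ is a symmetric L\'evy operator with a lighter
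tail. The symbol of $\K$ is $o(|\xi|^\alpha)$ as $\xi\to0$, as required in
\cite{KW}. For example, one may take
$\K=-a_0\Delta+\sum_{j=1}^k a_j(-\Delta)^{\alpha_j/2}$ with $a_j\ge0$ and
$\alpha<\alpha_j<2$.

The fundamental solution $p_\alpha$ of $u_t+\FL u=0$ satisfies
\begin{equation}\label{p}
p_\alpha(x,t)\asymp\frac{t}{(t^{1/\alpha}+|x|)^{\beta}},\qquad
|D^kp_\alpha(x,t)|\le\frac{C\,p_\alpha(x,t)}{(t^{1/\alpha}+|x|)^{k}},\quad k=1,2.
\end{equation}
The first estimate is classical \cite{BG}. The second follows from it, because
$\nabla p_\alpha$ is $-2\pi x$ times the radial kernel in dimension $N+2$; see
\cite{BJ}. The kernel of $\eLt$ is the convolution of $p_\alpha(t)$ with a
probability measure. Hence
\begin{equation}\label{semi}
\|\eLt f\|_\infty\le Ct^{-N/\alpha}\|f\|_1,\qquad
|D^k\eLt f|\le Ct^{-k/\alpha}\eLt|f|,\quad k=1,2.
\end{equation}

Initial data are taken from
$X=\{f\in L^1(\R^N)\cap W^{1,\infty}(\R^N):f\ge0\}$. A \emph{solution} of
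\eqref{eq}--\eqref{ini} is a function which is bounded, together with its
gradient, on every strip $\R^N\times[0,T]$, and satisfies
\begin{equation}\label{duh}
u(t)=\eLt u_0-\int_0^te^{-(t-s)\L}|\nabla u(s)|^q\,ds.
\end{equation}
For every $q>0$ and $u_0\in X$ there is exactly one solution, and it stays in
$X$ (Proposition \ref{prop:exist}). We say that $U$ is a \emph{solution for
$t>0$} if, for each $\tau>0$, the function $U(\cdot,\tau+\cdot)$ is a solution
with initial datum in $X$.

We first describe the two nonlinear profiles. A \emph{very singular solution}
is a solution for $t>0$ of
\begin{equation}\label{eq:stable}
U_t+\FL U+|\nabla U|^q=0
\end{equation}
such that
\begin{equation}\label{vss}
\lim_{t\to0}\int_{\R^N}U(x,t)\,dx=\infty,\qquad
\lim_{t\to0}\int_{|x|>r}U(x,t)\,dx=0\quad\text{for every }r>0.
\end{equation}
The definition involves no self-similarity, symmetry or pointwise decay rate.

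\begin{theorem}\label{th:vss}
Let $q>1$. A very singular solution exists if and only if $q_*<q<q_c$. In this
range it is unique. It is radially symmetric, and
\begin{equation}\label{U}
U(x,t)=t^{-\nu-N/\alpha}\,U(xt^{-1/\alpha},1)\asymp t^{-\nu}p_\alpha(x,t).
\end{equation}
\end{theorem}

Note that $q>q_e$ is equivalent to $\sigma>0$, and $q>q_*$ to $\sigma>\alpha$.
For $q>1$ we have
\begin{equation}\label{nusigma}
(1-\nu)(q-1)=\frac\sigma\alpha-1,
\end{equation}
so the range $q_*<q<q_c$ is the range $0<\nu<1$. Also, $q_c<\alpha$.

The second profile is explicit. For $q>q_e$ define $\Phi$ on $[0,\infty)$ by
\begin{equation}\label{Phi}
\Phi(r)=z^{-\beta}\Big(1+\frac{\sigma-q}{q}\,z^{-\sigma}\Big),\qquad
\text{where}\quad r=z-z^{1-\sigma},\quad z\ge1.
\end{equation}
With $\kappa=q\beta^{q-1}$ and $A>0$, put
\begin{equation}\label{H}
H_A(x,t)=\frac{A}{\ell^{\beta}}\,\Phi\Big(\frac{|x|}{\ell}\Big),\qquad
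\ell=\big(\kappa A^{q-1}t\big)^{1/\sigma}.
\end{equation}
This function solves $H_t+|\nabla H|^q=0$ for $x\ne0$, with the initial value
$A|x|^{-\beta}$.

The next theorem is the main result of the paper. It applies in particular to
all compactly supported data.

\begin{theorem}\label{th:main}
Assume \eqref{as}. Let $u$ be the solution of \eqref{eq}--\eqref{ini} with
$u_0\in X$, $u_0\not\equiv0$, and suppose that
\begin{equation}\label{A0}
A_0=\lim_{|x|\to\infty}|x|^{\beta}u_0(x)\in[0,\infty)
\end{equation}
exists. If $0<q\le q_e$, then $u$ vanishes identically after a finite time. If
$q>q_e$, then $u>0$ for all $t>0$, and
\begin{equation}\label{rel}
\lim_{t\to\infty}\ \sup_{x\in\R^N}\Big|\frac{u(x,t)}{W(x,t)}-1\Big|=0,
\end{equation}
where $W$ is given as follows.
\begin{itemize}
\item[(a)] If $q_e<q<q_*$, then $M$ is integrable on $(0,\infty)$, and
\[
W=H_{A_\infty},\qquad A_\infty=A_0+c_\alpha\int_0^\infty M(t)\,dt .
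\]
\item[(b)] If $q=q_*$, then
\[
W(x,t)=H_{\bar A(t)}(x,t),\qquad
\bar A(t)=\Big(\frac{(q-1)c_\alpha\|\Phi\|_1}{\kappa}\log t\Big)^{1/(q-1)} .
\]
\item[(c)] If $q_*<q<q_c$, then $W=U$ is the very singular solution.
\item[(d)] If $q=q_c$, then
\[
W(x,t)=\Big((q-1)\|\nabla p_\alpha(1)\|_q^q\,\log t\Big)^{-1/(q-1)}p_\alpha(x,t).
\]
\item[(e)] If $q>q_c$, then $W=M_\infty p_\alpha$, where
$M_\infty=\lim_{t\to\infty}M(t)>0$.
\end{itemize}
\end{theorem}

\begin{remark}
Relation \eqref{rel} gives $\|u(t)-W(t)\|_p=o(\|W(t)\|_p)$ for all
$1\le p\le\infty$, and hence the rates in the table. In case (e), the
positivity of $M_\infty$ and the convergence in $L^p$, $p<\infty$, are due to
\cite{KW}; only the form \eqref{rel} of the convergence is new.
\end{remark}

\begin{remark}
For $q=1$ the theorem says that
$u(x,t)\sim A_\infty(t+|x|)^{-N-\alpha}$, uniformly in $x$. For $q=q_*$ the
width of the solution is of order $(t\log t)^{1/\alpha}$. It exceeds the
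diffusive length $t^{1/\alpha}$, which explains why the profile is already
inviscid at this exponent.
\end{remark}

\begin{remark}
For $\L=-\Delta$ and $q<1$, the borderline decay of the data for extinction is
$|x|^{-q/(1-q)}$ \cite{BLSS}. The exponent $q_e$ is the one for which this
agrees with the tail in \eqref{law}. We do not study the shape of solutions
near the extinction time.
\end{remark}

In cases (c) and (d) we can say exactly which data are attracted by $W$.

\begin{theorem}\label{th:basin}
Assume \eqref{as} and $q_*<q\le q_c$. Let $u_0\in X$, $u_0\not\equiv0$, and let
$W$ be as in Theorem \ref{th:main}. Then $\|u(t)-W(t)\|_1=o(\|W(t)\|_1)$ as
$t\to\infty$ if and only if, as $r\to\infty$,
\begin{equation}\label{basin}
\int_{|x|>r}u_0(x)\,dx=
\begin{cases}
o\big(r^{-\alpha\nu}\big)&\text{for }q_*<q<q_c,\\
o\big((\log r)^{-1/(q-1)}\big)&\text{for }q=q_c.
\end{cases}
\end{equation}
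In that case $\|u(t)-W(t)\|_p=o(\|W(t)\|_p)$ for every $p\in[1,\infty]$.
\end{theorem}

\begin{remark}
The corresponding theorems for $\L=-\Delta$ in \cite{BKL,GL} give sufficient
conditions: a pointwise decay rate of $u_0$ in the subcritical case, and a
weighted $L^2$ bound in the critical case.
\end{remark}

\section{Existence, comparison, and mass estimates}

Fix $r_0\ge1$ such that $\Pi=J\,dy$ and $J(y)\le2c_\alpha|y|^{-\beta}$ for
$|y|\ge r_0$. By \eqref{as},
\begin{equation}\label{mom}
|Q|+\int_{\R^N}\min\{|y|^2,\rho^2\}\,\Pi(dy)\le C\rho^{2-\alpha}
\qquad\text{for }\rho\ge1 .
\end{equation}
If $\K=0$, this holds for all $\rho>0$. We split $\L=\L^{\le\rho}+\L^{>\rho}$,
where
\[
\L^{>\rho}v(x)=\int_{|y|>\rho}\big(v(x)-v(x+y)\big)\,\Pi(dy).
\]
For $R\ge1$ define $\L_R$ by
$\L[\phi(\cdot/R)]=R^{-\alpha}(\L_R\phi)(\cdot/R)$, and put $\L_\infty=\FL$.
All these operators satisfy \eqref{as}, \eqref{semi} and \eqref{mom}, with the
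same constants and the same $r_0$. The kernel of $e^{-t\L_R}$ is the
convolution of $p_\alpha(t)$ with a probability measure. Since the symbol of
$\K$ is $o(|\xi|^\alpha)$, this measure tends weakly to $\delta_0$ as
$R\to\infty$, and the kernel tends to $p_\alpha(t)$ in $L^1\cap L^\infty$.

The nonlinearity is not Lipschitz for $q<1$. We therefore begin with a form of
the maximum principle which needs little regularity. It expresses the standard
fact that mild solutions are viscosity solutions.

\begin{lemma}\label{lem:touch}
Let $v_0\in W^{1,\infty}(\R^N)$, let $F$ be bounded on $\R^N\times(0,T]$, and
let
\begin{equation}\label{mild}
v(t)=\eLt v_0+\int_0^te^{-(t-s)\L}F(s)\,ds .
\end{equation}
\begin{itemize}
\item[(a)] The functions $v$ and $\nabla v$ are bounded, and $v(t)\to v_0$
uniformly as $t\to0$. For $\tau>0$ they are H\"older continuous on
$\R^N\times[\tau,T]$, with norms bounded in terms of $\tau$, $T$,
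$\|v_0\|_\infty$ and $\|F\|_\infty$. The bounds are the same for all $\L_R$.
\item[(b)] Let $F$ be continuous, $\Omega\subset\R^N$ open, and
$\phi\in C^{2,1}(\Omega\times(0,t_0])$. Suppose that $v-\phi$ attains its
maximum over $\Omega\times(0,t_0]$ at $(x_0,t_0)$, and that
$\overline{B(x_0,\rho)}\subset\Omega$. Then, at this point,
\[
\nabla v=\nabla\phi,\qquad \phi_t+\L^{\le\rho}\phi+\L^{>\rho}v\le F .
\]
At a minimum the inequality is reversed.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{semi} and interpolation, the $C^\gamma$ seminorm of $\nabla\eLt f$ is
at most $Ct^{-(1+\gamma)/\alpha}\|f\|_\infty$. This is integrable at $t=0$ for
$\gamma<\alpha-1$, which gives the bounds in $x$. By \eqref{mom},
$\|\L f\|_\infty\le C\|f\|_{W^{2,\infty}}$. Mollifying $f$, we obtain
$\|e^{-h\L}f-f\|_\infty\le Ch^{1/2}\|f\|_{W^{1,\infty}}$ for $h\le1$. This
gives the continuity of $v$ in time, and that of $\nabla v$ follows by
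interpolation.

In (b) we may assume that the maximum is strict: add
$\eta(|x-x_0|^2+|t-t_0|^2)$ to $\phi$ and let $\eta\to0$ at the end. The
spatial mollifications $v^h$, $F^h$ satisfy $v^h_t+\L v^h=F^h$ classically.
Choose $\rho'>\rho$ with $\overline{B(x_0,\rho')}\subset\Omega$. The maximum of
$v^h-\phi$ over $\overline{B(x_0,\rho')}\times[t_0/2,t_0]$ is attained at
points which tend to $(x_0,t_0)$. At these points $v^h_t\ge\phi_t$ and
$\L^{\le\rho}v^h\ge\L^{\le\rho}\phi$. It remains to let $h\to0$.
\end{proof}

We call a uniformly continuous function $v$ on $\R^N\times[0,T]$ a
\emph{subsolution} of \eqref{eq} if, starting from any positive time, it has
the form \eqref{mild} with a bounded continuous $F\le-|\nabla v|^q$.
\emph{Supersolutions} are defined by the reverse inequality. For explicit
barriers we use the notation $\PP w=w_t+\L w+|\nabla w|^q$.

\begin{proposition}\label{prop:exist}
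Let $q>0$.
\begin{itemize}
\item[(a)] If $v$ is a subsolution and $w$ is a supersolution, then
$\sup_x(v-w)(x,t)$ is nonincreasing in $t$.
\item[(b)] For $u_0\in X$ the problem \eqref{eq}--\eqref{ini} has a unique
solution. It satisfies $0\le u(t)\le\eLt u_0$, the norm
$\|\nabla u(t)\|_\infty$ is nonincreasing, and
\begin{equation}\label{mass}
M(t)=M(0)-\int_0^t\|\nabla u(s)\|_q^q\,ds .
\end{equation}
\item[(c)] Let $w=w(|x|,t)$, where $w\in C^{2,1}([0,\infty)\times[t_0,T])$ and
$w(r,t)\to0$ as $r\to\infty$, uniformly in $t$. If $w_r(0,t)<0$, $\PP w\ge0$
for $x\ne0$, and $u(t_0)\le w(t_0)$, then $u\le w$. If $w$ is $C^{2,1}$ also at
$x=0$, $\PP w\le0$, and $w(t_0)\le u(t_0)$, then $w\le u$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Start from a time $\tau>0$. The difference $d=v-w$ has the form
\eqref{mild} with $F\le C|\nabla d|^{\min\{q,1\}}$. Let
$\phi=\e(t-\tau)+2\chi(x/r)\sup|d|$. If $\sup(d-\phi)>\sup_xd(x,\tau)$, the
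first supremum is attained at a point with $|x|<r$ and $t>\tau$. There
$\L^{>\rho}d\ge\L^{>\rho}\phi$, and Lemma \ref{lem:touch} gives
$\e-Cr^{-\alpha}\le Cr^{-\min\{q,1\}}$. This is false for large $r$. We let
$r\to\infty$ and then $\e\to0$. The case $\tau=0$ follows by continuity.

(b) Uniqueness follows from (a). Approximate $|\xi|^q$ locally uniformly by
globally Lipschitz functions which vanish at $\xi=0$. For these nonlinearities
the contraction principle in $L^\infty(0,T;W^{1,\infty})$ gives global
solutions $u_n$, and the proof of (a) applies. Comparison with constants and
with translates yields $0\le u_n\le\|u_0\|_\infty$ and
$|\nabla u_n|\le\|\nabla u_0\|_\infty$. By Lemma \ref{lem:touch}(a), a
subsequence converges with its gradients, locally uniformly for $t>0$, to a
nonnegative solution of \eqref{duh}. The remaining assertions follow from
\eqref{duh}, its integral over $\R^N$, and (a) applied to translates.

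(c) If $u-w-\e(t-t_0)$ were positive somewhere, it would attain its maximum at
some $t>t_0$, because $0\le u\le\eLt u_0$ vanishes at infinity. The maximum
cannot lie at $x=0$, where $u$ is differentiable and $w$ has a conical peak.
Elsewhere, Lemma \ref{lem:touch} with a small $\rho$ gives $\e+\PP w\le0$,
which is a contradiction. The second assertion is proved in the same way.
\end{proof}

For a test function $\psi$ with bounded continuous derivatives, \eqref{duh} and
the symmetry of $\L$ give the usual identity
\begin{equation}\label{weak}
\frac{d}{dt}\int u\psi\,dx=\int u\,(\psi_t-\L\psi)\,dx-\int|\nabla u|^q\psi\,dx .
\end{equation}
From now on we write
\[
I(t)=\int_0^tM(s)\,ds,\qquad E(r)=\int_{|x|>r}u_0(x)\,dx .
\]
Since $M$ is nonincreasing, $M(t)\le I(t)/t$ and $M(t/2)\le2I(t)/t$.

\begin{lemma}\label{lem:mass}
Let $q>1$, $t>0$ and $r\ge1$; if $\K=0$, any $r>0$ is allowed. Then, with $C$
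independent of $u_0$,
\begin{gather}
\int_{|x|>r}u(x,t)\,dx\le E(r/2)+Cr^{-\alpha}I(t),\label{tail}\\
M(t)\le Cr^{1+N(1-1/q)}\big(I(t)/t^2\big)^{1/q}+Cr^{-\alpha}I(t)+2E(r/2).
\label{Mineq}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{tail}, take $\psi=\chi(x/r)$ in \eqref{weak} and note that
$\|\L\psi\|_\infty\le Cr^{-\alpha}$ by \eqref{mom}. Next, comparing $f\in X$ on
$B(0,r)$ with its translate by a vector of length $2r$, one obtains the
inequality of Ben-Artzi and Koch \cite{BK},
\[
\|f\|_1\le2r\int_{|x|\le3r}|\nabla f|\,dx+2\int_{|x|>r}f\,dx .
\]
By \eqref{mass} there is $s\in(t/2,t)$ with
$\|\nabla u(s)\|_q^q\le2M(t/2)/t\le4I(t)/t^2$. We take $f=u(s)$ and use
$M(t)\le M(s)$, the H\"older inequality and \eqref{tail}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $1<q<\alpha$, $g\in X$ and $g\le u_0$. Then, with $C$ independent of $g$
and $u_0$,
\begin{equation}\label{lower}
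u(t)\ge\Big(1+C\int_0^ts^{-q/\alpha}\|e^{-s\L}g\|_\infty^{q-1}ds\Big)^{-1/(q-1)}\eLt g .
\end{equation}
In particular, if $q<q_c$, then
\begin{equation}\label{lower2}
u(t)\ge\big(1+C(t^\nu\|g\|_1)^{q-1}\big)^{-1/(q-1)}\,\eLt g .
\end{equation}
\end{lemma}

\begin{proof}
Let $v=\eLt g$. By \eqref{semi}, $|\nabla v|^q\le h(t)v$ with
$h(t)=Ct^{-q/\alpha}\|v(t)\|_\infty^{q-1}$, which is integrable at $0$. If
$m'=-hm^q$ and $m(0)=1$, then $m(t)v$ is a subsolution. This is \eqref{lower}.
For \eqref{lower2}, use \eqref{semi} and the identity
$1-q/\alpha-N(q-1)/\alpha=\nu(q-1)$.
\end{proof}

\section{Evolution of the tail}

The first lemma is a variant of known estimates for the fractional Laplacian of
a weight (compare \cite{BV,CCR}).

\begin{lemma}\label{lem:weight}
Let $\phi\in C^2([0,\infty))$ be nonincreasing, with $\phi\asymp\omega$ and
$|\phi^{(k)}(r)|\le C(1+r)^{-\beta-k}$ for $k=1,2$. Then
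$\L_R\phi\ge-C\phi$ for $x\ne0$. If $\phi$ is constant near $0$, then also
\[
\L_R\phi\le-c\,\phi+C\,\mathbf 1_{\{|x|\le C\}} .
\]
The constants do not depend on $R\ge1$.
\end{lemma}

\begin{proof}
Let $\rho=\max\{r_0,|x|/2\}$. The function $\phi(|x|)-\phi'(0)|x|$ has bounded
second derivatives and $\phi'(0)\le0$, so $\phi$ is semiconcave on $\R^N$. If
$|x|\ge2r_0$, then $|D^2\phi|\le C\rho^{-2}\omega(x)$ on $B(x,\rho)$. Hence
\eqref{mom} gives $\L_R^{\le\rho}\phi(x)\ge-C\rho^{-\alpha}\omega(x)$. If
$\phi$ is constant near $0$, it gives
$|\L_R^{\le\rho}\phi(x)|\le C\rho^{-\alpha}\omega(x)$. Further,
\[
\L_R^{>\rho}\phi(x)=O\big(\rho^{-\alpha}\omega(x)\big)
-\int_{|y|>\rho}\phi(x+y)R^\beta J(Ry)\,dy .
\]
The integral is at most $C\rho^{-\beta}\|\phi\|_1\le C\omega(x)$. For
$|x|\ge4r_0$, its part over $|x+y|<1$ is at least $c\,\omega(x)$. Both
assertions follow.
\end{proof}

Next we measure how much mass the jumps deliver to a distant point. Given
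$\e\in(0,1/2]$, fix $\delta\in(0,1/8)$ such that
$|(1\pm2\delta)^{-\beta}-1|\le\e/2$. By \eqref{as} there is
$R_\e\ge r_0/\delta$ such that
\begin{equation}\label{J}
|R^\beta J(y)-c_\alpha|\le\e c_\alpha\qquad\text{if }R\ge R_\e
\text{ and }\big||y|-R\big|\le2\delta R .
\end{equation}

\begin{lemma}\label{lem:local}
Let $q>0$, $t>0$ and $|x_0|=R\ge R_\e$; if $\K=0$, any $R>0$ is allowed. Put
$D=B(x_0,\delta R)$.
\begin{itemize}
\item[(a)] Let $0\le g_0\le R^\beta\inf_Du_0$ and
$g(s)=g_0+(1-\e)c_\alpha\int_0^s\int_{|y|<\delta R}u(y,\tau)\,dy\,d\tau$. Then
\[
R^\beta u(x_0,t)\ge g(t)-C_\e t\big(g(t)R^{-\alpha}+g(t)^qR^{-\sigma}\big).
\]
\item[(b)] If $u(y,s)\le B|y|^{-\beta}$ for all $y$ and all $s\le t$, then
\[
R^\beta u(x_0,t)\le R^\beta\sup_Du_0+(1+\e)c_\alpha I(t)+C_\e tBR^{-\alpha}.
\]
\end{itemize}
The constant $C_\e$ does not depend on $u_0$.
\end{lemma}

\begin{proof}
Let $\rho=\delta R$ and $\psi(x)=|x-x_0|^2/\rho^2$. By \eqref{mom}, both
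$|\L^{\le\rho}\psi|$ and $\Pi(\{|y|>\rho\})$ are at most $C_\e R^{-\alpha}$.
Jumps from $D$ to $B(0,\rho)$ are longer than $\rho$, and \eqref{J} applies to
them.

(a) For $\gamma>0$ let $\phi(x,s)=R^{-\beta}\big(g(s)-g(t)\psi(x)-\gamma s\big)$,
$0\le s\le t$. Then $\phi\le0\le u$ outside $D$, and $\phi\le u$ for $s=0$. If
$u-\phi$ takes a negative value, it has a negative minimum at some
$(x,s)\in D\times(0,t]$. At this point $u\le R^{-\beta}g(t)$, so
\[
R^\beta\L^{>\rho}u\le C_\e g(t)R^{-\alpha}-g'(s),\qquad
R^\beta|\nabla\phi|^q\le C_\e g(t)^qR^{-\sigma}.
\]
Lemma \ref{lem:touch} gives
$0\le\phi_s+\L^{\le\rho}\phi+\L^{>\rho}u+|\nabla\phi|^q$, and hence
$\gamma\le C_\e(g(t)R^{-\alpha}+g(t)^qR^{-\sigma})$. For every larger $\gamma$
we therefore have $u\ge\phi$. We evaluate this at $(x_0,t)$.

(b) Let $h(s)=R^\beta\sup_Du_0+(1+\e)c_\alpha I(s)$ and
$\phi=R^{-\beta}\big(h(s)+2^\beta B\psi(x)+\gamma s\big)$. Put
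$\Omega=B(x_0,R/2)$. Then $u\le\phi$ on $\overline\Omega\setminus D$, and on
all of $\overline\Omega$ for $s=0$. So a positive maximum of $u-\phi$ over
$\overline\Omega\times[0,t]$ can only lie in $D\times(0,t]$. There,
distinguishing the jumps which land in $B(0,\rho)$ from the others, we find
\[
R^\beta\L^{>\rho}u\ge-h'(s)-C_\e BR^{-\alpha}.
\]
Lemma \ref{lem:touch} now gives $\gamma\le C_\e BR^{-\alpha}$, and we conclude
as in (a).
\end{proof}

We can now prove the law \eqref{law}, uniformly in time.

\begin{proposition}\label{prop:far}
Let $q>q_e$, let $u_0$ be as in Theorem \ref{th:main}, and put
\[
A(t)=A_0+c_\alpha I(t).
\]
For every $\e>0$ there is $K$ such that, for all $t\ge1$,
\begin{align}
|x|^\beta u(x,t)&\le(1+\e)A(t)&&\text{if }\ |x|\ge Kt^{1/\alpha},\label{far+}\\
|x|^\beta u(x,t)&\ge(1-\e)A(t)&&\text{if }\
|x|\ge K\max\big\{t^{1/\alpha},\,(tA(t)^{q-1})^{1/\sigma}\big\}.\label{far-}
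\end{align}
Moreover, $u>0$ for $t>0$. In particular, $u(t)\asymp\omega$ for each fixed
$t\ge1$.
\end{proposition}

\begin{proof}
Note that $A(t)\ge A(1)>0$ for $t\ge1$. By Lemma \ref{lem:weight} and
Proposition \ref{prop:exist}(c), $u\le Ce^{Ct}\omega$. Hence
\[
B(t)=\sup\{|y|^\beta u(y,s):y\in\R^N,\ 0\le s\le t\}
\]
is finite. We claim that $B(t)\le CA(t)$ for $t\ge1$. Let $1\le s\le t$. By
\eqref{semi},
\[
\|u(s)\|_\infty\le Cs^{-N/\alpha}M(s/2)\le CA(s)s^{-\beta/\alpha}.
\]
So $|y|^\beta u(y,s)\le CK^\beta A(t)$ for $|y|\le Ks^{1/\alpha}$. For
$|y|\ge Ks^{1/\alpha}$ and large $K$, Lemma \ref{lem:local}(b) with $\e=1/2$
gives $|y|^\beta u(y,s)\le CA(t)+CK^{-\alpha}B(t)$. Thus
\[
B(t)\le B(1)+CK^\beta A(t)+CK^{-\alpha}B(t),
\]
and the claim follows by fixing a large $K$.

Now let $\e$ be small and $R=|x|$. By \eqref{A0}, for large $R$ the numbers
$R^\beta\sup_Du_0$ and $R^\beta\inf_Du_0$ differ from $A_0$ by at most
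$\e A(1)$. By the claim,
\[
0\le I(t)-\int_0^t\!\int_{|y|<\delta R}u\,dy\,ds\le C_\e tA(t)R^{-\alpha}.
\]
Lemma \ref{lem:local} therefore yields
\[
1-2\e-C_\e t\big(R^{-\alpha}+A(t)^{q-1}R^{-\sigma}\big)
\le\frac{R^\beta u(x,t)}{A(t)}\le1+2\e+C_\e tR^{-\alpha}.
\]
Since $\sigma>0$, this proves \eqref{far+} and \eqref{far-}.

Finally, suppose that $u(x_0,t_0)=0$ with $t_0>0$. Lemma \ref{lem:touch} with
$\phi=0$ gives $\int_{|y|>\rho}u(x_0+y,t_0)\,\Pi(dy)\le0$ for all $\rho>0$. By
\eqref{as}, $u(t_0)\equiv0$. Then $u\equiv0$ for $t\ge t_0$, contrary to
\eqref{far-}.
\end{proof}

\section{Extinction and inviscid asymptotics}

\begin{proof}[\bf Proof of Theorem \ref{th:main} for $q\le q_e$]
Here $q<1$ and $\sigma\le0$, so
\[
|\omega'(r)|^q=\beta^q(1+r)^{-\beta-\sigma}\ge\beta^q\omega(r).
\]
Let $w=b(t)\omega(x/R)$ with a constant $R\ge1$. By Lemma \ref{lem:weight},
\[
\PP w\ge\big(b'-CR^{-\alpha}b+\beta^qR^{-q}b^q\big)\,\omega(x/R)\qquad\text{for }x\ne0 .
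\]
Choose $b(0)$ with $u_0\le b(0)\omega$, so that $u_0\le w(0)$ for every
$R\ge1$. Then choose $R$ so large that $CR^{q-\alpha}b(0)^{1-q}\le\beta^q/2$,
and let $b'=-\frac12\beta^qR^{-q}b^q$. We have $\PP w\ge0$, and so $u\le w$, as
long as $b>0$. Since $q<1$, the function $b$ reaches zero in finite time.
\end{proof}

In the rest of this section $q_e<q\le q_*$, that is, $0<\sigma\le\alpha$. In
\eqref{Phi}, the derivative $dr/dz=1+(\sigma-1)z^{-\sigma}$ lies between $1$
and $\sigma$. Hence $z$ is a smooth function of $r\ge0$, and $z\asymp1+r$.
Using $\sigma-q=\beta(q-1)$ and $\beta+\sigma=(\beta+1)q$, one finds
\begin{equation}\label{ode}
\Phi'(r)=-\beta z^{-\beta-1},\qquad
\beta\Phi+r\Phi'=\frac{\beta\sigma}{q}z^{-\beta-\sigma}=\frac\sigma\kappa|\Phi'|^q .
\end{equation}
The product $z^\beta\Phi$ lies between $1$ and $\sigma/q$, so $\Phi$ satisfies
the assumptions of Lemma \ref{lem:weight}. By \eqref{ode}, $r^\beta\Phi(r)$
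increases to $1$.

For a profile $\phi$ and $a,R>0$ write $\phi[a,R](x)=aR^{-\beta}\phi(|x|/R)$.
The function $\Phi[a,R]$ decreases in $R$, while $R^\beta\Phi[a,R]$ does not
decrease. Hence
\begin{equation}\label{ratio}
\Phi[a,R]\le\Phi[a,R']\le(R/R')^\beta\,\Phi[a,R]\qquad\text{for }R'\le R .
\end{equation}

\begin{lemma}\label{lem:bar}
Let $a(t)>0$ and $R(t)\ge1$ be $C^1$ functions.
\begin{itemize}
\item[(a)] There is $C_0$ such that $\PP\,\Phi[a,R]\ge0$ for $x\ne0$, provided
that
\[
a'\ge C_0aR^{-\alpha},\qquad(R^\sigma)'\le\kappa a^{q-1}.
\]
\item[(b)] For each $\e\in(0,1/2]$ there are positive constants $c_\e,C_\e$ and
a smooth radial function $\Phi_\e$, with $(1-\e)\Phi\le\Phi_\e\le\Phi$, such
that $\PP\,\Phi_\e[a,R]\le0$, provided that
\[
a'\le c_\e aR^{-\alpha},\qquad
(R^\sigma)'\ge(1+\e)\kappa a^{q-1}+C_\e R^{\sigma-\alpha}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
With $r=|x|/R$, a direct computation gives
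\begin{equation}\label{Pw}
\frac{\PP\,\phi[a,R]}{aR^{-\beta}}=\frac{a'}a\phi+R^{-\alpha}\L_R\phi
+R^{-\sigma}\Big(a^{q-1}|\phi'|^q-\frac{(R^\sigma)'}{\sigma}(\beta\phi+r\phi')\Big).
\end{equation}
Part (a) follows from \eqref{ode} and Lemma \ref{lem:weight}.

For (b), let $\Phi_\e(r)=\int_r^\infty\chi(s/h)|\Phi'(s)|\,ds$. This function
is constant near $0$, equals $\Phi$ for $r\ge h$, and satisfies
$\Phi'\le\Phi_\e'\le0$ and $\Phi-\beta h\le\Phi_\e\le\Phi$. For small $h$ we
thus have $\Phi_\e\ge(1-\e)\Phi$ and
\[
\beta\Phi_\e+r\Phi_\e'\ge\frac{\sigma}{(1+\e)\kappa}|\Phi'|^q .
\]
So the last term in \eqref{Pw} is at most
$-C_\e(2\kappa)^{-1}R^{-\alpha}|\Phi'|^q$. By Lemma \ref{lem:weight}, the sum
of the first two terms is at most $CR^{-\alpha}\mathbf 1_{\{r\le C\}}$ if
$c_\e$ is small. Since $|\Phi'|>0$ on $[0,C]$, it suffices to take $C_\e$
large.
\end{proof}

These barriers first give the correct order of magnitude. With $A(t)$ from
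Proposition \ref{prop:far}, put
\[
\ell(t)=\big(\kappa A(t)^{q-1}t\big)^{1/\sigma}.
\]

\begin{proposition}\label{prop:rough}
Under the assumptions of Theorem \ref{th:main}, for large $t$ we have
$A(t)\asymp1$ if $q_e<q<q_*$, and $A(t)\asymp(\log t)^{1/(q-1)}$ if $q=q_*$. In
both cases,
\begin{equation}\label{rough}
u(x,t)\asymp\frac{A(t)}{(\ell(t)+|x|)^{\beta}},\qquad
\lim_{t\to\infty}t\,\ell(t)^{-\alpha}=0 .
\end{equation}
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:bar}, with $\e=1/2$ in part (b), and Proposition
\ref{prop:exist}(c).

Suppose first that $\sigma<\alpha$. Choose $b$ with $u_0\le b\Phi$. For
$R_0\ge1$ and $a_0=bR_0^\beta$ we have $u_0\le\Phi[a_0,R_0]$. Let
\[
R(t)^\sigma=R_0^\sigma+\tfrac12\kappa a_0^{q-1}t,\qquad
a(t)=a_0\exp\Big(C_0\int_0^tR(s)^{-\alpha}ds\Big).
\]
Then
$\int_0^\infty R^{-\alpha}ds=Ca_0^{1-q}R_0^{\sigma-\alpha}=Cb^{1-q}R_0^{q-\alpha}$.
For large $R_0$ we get $a_0\le a\le2a_0$, and hence
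$a^{q-1}\ge a_0^{q-1}/2$. Therefore $u\le\Phi[a,R]$. For the lower bound,
Proposition \ref{prop:far} provides a constant $a>0$ with $u(1)\ge a\Phi$. If
$R(t)^\sigma=1+C(t-1)$ with a large $C$, then $u\ge\Phi_{1/2}[a,R]$ for
$t\ge1$. Thus $u\asymp(t^{1/\sigma}+|x|)^{-\beta}$ for $t\ge1$.

Suppose now that $\sigma=\alpha$, so that $q>1$. For $t\ge t_0\ge e$ let
\[
a(t)=\eta(\log t)^{1/(q-1)},\qquad R(t)^\alpha=Kt\log t .
\]
Then $a'=\frac{K}{q-1}aR^{-\alpha}$ and $K\log t\le(R^\alpha)'\le2K\log t$. The
conditions of Lemma \ref{lem:bar}(a) hold if $K$, and then $\eta$, is large.
Those of Lemma \ref{lem:bar}(b) hold if $K=(q-1)c_{1/2}$, $t_0$ is large and
$\eta$ is small. Since $u(t_0)\asymp\omega$, these choices of $\eta$ also order
the functions at $t_0$. Thus
\[
u\asymp(\log t)^{1/(q-1)}\big((t\log t)^{1/\alpha}+|x|\big)^{-\beta}
\]
for large $t$.

By Proposition \ref{prop:far}, $A(t)=\lim_{|x|\to\infty}|x|^\beta u(x,t)$. This
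gives the order of $A(t)$ in both cases, and \eqref{rough} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}, parts (a) and (b)]
We restart the barriers at a large time $T$ with almost the exact amplitude,
and wait until they have forgotten their initial width.

\emph{Step 1.} Let $\e\in(0,1/2]$. We show that there is $\eta\in(0,1)$ such
that, for all large $T$,
\begin{equation}\label{start}
\Phi\big[(1-\e)A(T),\ \ell(T)/\eta\big]\le u(T)\le
\Phi\big[(1+\e)^2A(T),\ \eta\ell(T)\big].
\end{equation}
Write $A=A(T)$ and $\ell=\ell(T)$, and recall that $T^{1/\alpha}=o(\ell)$. The
left-hand side is at most $(1-\e)A|x|^{-\beta}$. By \eqref{far-}, the first
inequality therefore holds for $|x|\ge K\ell$, where $K$ does not depend on
$\eta$. For $|x|\le K\ell$ it follows from \eqref{rough} if $\eta$ is small,
since the left-hand side is at most $\Phi(0)\eta^\beta A\ell^{-\beta}$.

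For the second inequality choose $r_1$ with
$(1+\e)r_1^\beta\Phi(r_1)\ge1$. For $|x|\le r_1\eta\ell$ the right-hand side is
at least $\Phi(r_1)\eta^{-\beta}A\ell^{-\beta}$. By \eqref{rough}, this exceeds
$u(T)$ if $\eta$ is small. For $|x|\ge r_1\eta\ell$ the right-hand side is at
least $(1+\e)A|x|^{-\beta}$, and \eqref{far+} applies once $T$ is large.

\emph{Step 2.} Fix $\Lambda>1$. On $[T,\Lambda T]$ define
\begin{align*}
a_+(t)&=(1+\e)^2A\,e^{C_0(t-T)(\eta\ell)^{-\alpha}},&
(R_+^\sigma)'&=\kappa a_+^{q-1},& R_+(T)&=\eta\ell,\\
a_-(t)&=(1-\e)A,&
(R_-^\sigma)'&=(1+2\e)\kappa a_-^{q-1},& R_-(T)&=\ell/\eta .
\end{align*}
For large $T$, the first pair satisfies the conditions of Lemma
\ref{lem:bar}(a). The second satisfies those of Lemma \ref{lem:bar}(b), because
\[
R_-^{\sigma-\alpha}\le\ell^{\sigma-\alpha}=\kappa A^{q-1}T\ell^{-\alpha}=o(A^{q-1}).
\]
By \eqref{start} and comparison,
\begin{equation}\label{sandwich}
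(1-\e)\,\Phi[a_-,R_-]\le u\le\Phi[a_+,R_+]\qquad\text{on }[T,\Lambda T].
\end{equation}
By \eqref{rough},
$tA'(t)/A(t)=c_\alpha tM(t)/A(t)\le Ct\ell(t)^{-\alpha}\to0$, so
$A(\Lambda T)\sim A(T)$. Consequently, at $t=\Lambda T$,
\[
\frac{a_\pm(t)}{A(t)}=1+O(\e)+o(1),\qquad
\frac{R_\pm(t)^\sigma}{\ell(t)^\sigma}=1+O(\e)+O\Big(\frac{1}{\eta^\sigma\Lambda}\Big)+o(1).
\]
Here $o(1)$ refers to $T\to\infty$, and the constants in $O(\cdot)$ depend only
on $q$. We insert this into \eqref{sandwich} and use \eqref{ratio}. Letting
$T\to\infty$, then $\Lambda\to\infty$, and then $\e\to0$, we obtain
\begin{equation}\label{conv:H}
\lim_{t\to\infty}\ \sup_{x\in\R^N}\Big|\frac{u(x,t)}{H_{A(t)}(x,t)}-1\Big|=0 .
\end{equation}

\emph{Step 3.} If $q<q_*$, then $A(t)$ increases to the finite limit
$A_\infty$. If $q=q_*$, then \eqref{conv:H} gives
\[
A'(t)=c_\alpha M(t)\sim c_\alpha\|\Phi\|_1A(t)\ell(t)^{-\alpha}
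=\frac{c_\alpha\|\Phi\|_1}{\kappa t}A(t)^{2-q},
\]
and integration yields $A(t)\sim\bar A(t)$. By \eqref{ratio}, we may replace
$A(t)$ in \eqref{conv:H} by $A_\infty$ and by $\bar A(t)$, respectively.
\end{proof}

\section{Very singular solutions}

We begin with a compactness lemma.

\begin{lemma}\label{lem:comp}
Let $1<q<\alpha$. Let $R_n\in[1,\infty]$ and $\lambda_n\in(0,1]$ satisfy
$R_n\to\infty$ and $\lambda_n\to\lambda$. Let $v_n$ be solutions for $t>0$ of
\[
\partial_tv_n+\L_{R_n}v_n+\lambda_n|\nabla v_n|^q=0
\]
such that, for every $t>0$,
\[
\sup_n\|v_n(t)\|_1<\infty,\qquad
\lim_{r\to\infty}\limsup_{n\to\infty}\int_{|x|>r}v_n(x,t)\,dx=0 .
\]
Then there is a solution $v$ for $t>0$ of $v_t+\FL v+\lambda|\nabla v|^q=0$
such that, along a subsequence and for every $t>0$, $v_n(t)\to v(t)$ in
$L^1\cap L^\infty$ and $\nabla v_n(t)\to\nabla v(t)$ in $L^q\cap L^\infty$.
\end{lemma}

\begin{proof}
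Fix $\tau>0$. By \eqref{semi}, $\|v_n(t)\|_\infty\le b$ for $t\ge\tau$, with
$b$ independent of $n$. The function
$g(t)=\sup_{0<s\le t}s^{1/\alpha}\|\nabla v_n(\tau+s)\|_\infty$ is continuous
and $g(0+)=0$. By \eqref{duh} and \eqref{semi},
\[
g(t)\le Cb+Ct^{1-q/\alpha}g(t)^q .
\]
Hence $g\le2Cb$ on an interval which does not depend on $n$. Since
$\|\nabla v_n(t)\|_\infty$ is nonincreasing and $\tau$ is arbitrary, the
gradients are uniformly bounded away from $t=0$.

It follows that $f(t)=|\nabla v_n(\tau+t)|$ satisfies the pointwise inequality
\[
f(t)\le Ct^{-1/\alpha}e^{-t\L_{R_n}}v_n(\tau)
+C_\tau\int_0^t(t-s)^{-1/\alpha}e^{-(t-s)\L_{R_n}}f(s)\,ds .
\]
We iterate it, using the semigroup property, as in the proof of the singular
Gronwall lemma. The remainder tends to zero because $f$ is bounded. The result
is $f(t)\le C_{\tau,T}\,t^{-1/\alpha}e^{-t\L_{R_n}}v_n(\tau)$ for $t\le T$.
Thus $\sup_n\|\nabla v_n(t)\|_1<\infty$ for every $t>0$.

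By Lemma \ref{lem:touch}(a), a subsequence of $v_n$ converges with its
gradients, locally uniformly in $\R^N\times(0,\infty)$. The assumption on the
tails gives convergence in $L^1$ for each $t$. Interpolation with the uniform
H\"older bound for $\nabla v_n(t)$ gives convergence in $W^{1,\infty}$. The
$L^1$ bound for the gradients then gives their convergence in $L^q$. Since the
kernels of $e^{-t\L_{R_n}}$ converge in $L^1$, we can pass to the limit in the
Duhamel formula started at any positive time.
\end{proof}

The scaling of the problem is
\begin{equation}\label{scale}
u_R(x,t)=R^{N+\alpha\nu}u(Rx,R^\alpha t).
\end{equation}
Indeed, $(N+\alpha\nu)(q-1)=\alpha-q$, so $u_R$ solves \eqref{eq} with $\L_R$
in place of $\L$.

\begin{proposition}\label{prop:limit}
Let $q_*<q<q_c$, $u_0\in X$, $u_0\not\equiv0$, and $E(r)=o(r^{-\alpha\nu})$.
Then every sequence $R_n\to\infty$ has a subsequence along which $u_{R_n}$
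converges, in the sense of Lemma \ref{lem:comp}, to a very singular solution.
\end{proposition}

\begin{proof}
Take $t\ge1$ and $r=Kt^{1/\alpha}$ in \eqref{Mineq}. Since
$(1+N(1-1/q))/\alpha-1/q=-\nu(1-1/q)$, we get
\[
I'(t)\le C_K\,(t^{-\nu})^{1-1/q}\,(I(t)/t)^{1/q}+CK^{-\alpha}I(t)/t+Ct^{-\nu}.
\]
For large $K$, the Young inequality gives
$I'\le\frac{1-\nu}{2}I/t+Ct^{-\nu}$. As $\nu<1$, it follows that
$I(t)\le Ct^{1-\nu}$ and $M(t)\le Ct^{-\nu}$ for $t\ge1$. On the other hand,
\eqref{lower2} with $g=u_0$ gives $M(t)\ge ct^{-\nu}$ for $t\ge1$. Using also
\eqref{tail}, we obtain for fixed $t,r>0$ and $R\to\infty$ that
\[
ct^{-\nu}\le\|u_R(t)\|_1\le Ct^{-\nu},\qquad
\int_{|x|>r}u_R(x,t)\,dx\le o(1)+Cr^{-\alpha}t^{1-\nu}.
\]
So Lemma \ref{lem:comp} applies. Its limit satisfies \eqref{vss}, because
$0<\nu<1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:vss}]
Existence for $q_*<q<q_c$ follows from Proposition \ref{prop:limit}. Now let
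$q>1$, and let $U$ be any very singular solution. In this proof $\L=\FL$, and
$M$ and $I$ refer to $U$. The constants in Steps 1--4 depend only on $N$,
$\alpha$ and $q$.

\emph{Step 1: $I(t)$ is finite.} Suppose not. Let $\delta$ correspond to
$\e=1/2$ in \eqref{J}, let $t>0$ be small, and let $R=|x_0|\in[1,2]$. By
\eqref{vss}, the mass outside $B(0,\delta)$ stays bounded as time tends to
zero. Hence there is $\tau\in(0,t)$ such that
\[
\frac{c_\alpha}2\int_\tau^t\!\int_{|y|<\delta R}U\,dy\,ds=1 .
\]
Lemma \ref{lem:local}(a), with initial time $\tau$ and $g_0=0$, gives
$2^\beta U(x_0,t)\ge1-Ct$. This holds on the whole annulus $1\le|x_0|\le2$,
and contradicts \eqref{vss}.

\emph{Step 2: the lower bound.} Let $q<q_c$. By \eqref{lower2} with
$g=U(\tau)$,
\[
U(t+\tau)\ge\big(M(\tau)^{1-q}+Ct^{\nu(q-1)}\big)^{-1/(q-1)}\,
p_\alpha(t)*\frac{U(\tau)}{M(\tau)} .
\]
As $\tau\to0$, we have $M(\tau)\to\infty$ and $U(\tau)/M(\tau)\to\delta_0$
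weakly. Therefore
\begin{equation}\label{U-}
U(x,t)\ge c\,t^{-\nu}p_\alpha(x,t).
\end{equation}
By Step 1, $\nu<1$. So there is no very singular solution for $1<q\le q_*$.

\emph{Step 3: the bound for the mass.} Let $q>q_*$, that is, $\sigma>\alpha$.
We apply \eqref{Mineq} from the initial time $\tau$ and let $\tau\to0$. The
last term disappears by \eqref{vss}. Since
$q(1+N(1-1/q)+\alpha)=\sigma+\alpha$, the two other terms are balanced by the
choice $r^{\sigma+\alpha}=I^{q-1}t^2$. This gives
\[
I'\le C\,I\,\big(I^{q-1}t^2\big)^{-\alpha/(\sigma+\alpha)} .
\]
Here $2\alpha/(\sigma+\alpha)<1$, and $I(0+)=0$ by Step 1. Integrating from
$0$, we get $I^{\alpha(q-1)}\le Ct^{\sigma-\alpha}$. By \eqref{nusigma},
\begin{equation}\label{UM}
I(t)\le Ct^{1-\nu},\qquad M(t)\le Ct^{-\nu}.
\end{equation}
If $q\ge q_c$, then $\nu\le0$, and \eqref{UM} contradicts \eqref{vss}. This
completes the proof of nonexistence. From now on $q_*<q<q_c$.

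\emph{Step 4: the upper bound.} By \eqref{semi} and \eqref{UM},
$\|U(t)\|_\infty\le Ct^{-\nu-N/\alpha}$. Let $R=|x_0|\ge t^{1/\alpha}$ and
$0<h<t$. For $0\le s\le t$ split
\[
p_\alpha(x_0-y,t+h-s)=\psi(y,s)+\zeta(y,s),\qquad
\psi=\chi(2y/R)\,p_\alpha(x_0-y,t+h-s).
\]
The function $\zeta$ is supported in $|y|\le R/2$. From \eqref{p} and the
identity $\alpha t\,\partial_tp_\alpha=-Np_\alpha-x\cdot\nabla p_\alpha$ we get
$|D^k\zeta|\le CR^{-N-k}$ for $k=0,1,2$, and $|\zeta_s|\le CR^{-\beta}$. The
sum $\psi+\zeta$ is annihilated by $\partial_s-\L$, so
\[
|\psi_s-\L\psi|=|\zeta_s-\L\zeta|\le CR^{-\beta}.
\]
We integrate \eqref{weak} over $(\tau,t)$. Since $\psi$ is bounded and vanishes
for $|y|\le R/4$, the term at time $\tau$ tends to zero with $\tau$. Letting
then $h\to0$, we obtain $U(x_0,t)\le CR^{-\beta}I(t)$. Together with \eqref{UM},
\eqref{p} and \eqref{U-}, this proves
\begin{equation}\label{U+-}
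c\,t^{-\nu}p_\alpha(x,t)\le U(x,t)\le C\,t^{-\nu}p_\alpha(x,t).
\end{equation}

\emph{Step 5: uniqueness.} Let $\theta$ be the infimum of $V(x,t)/U(x,t)$ over
all $(x,t)$ and all pairs $U,V$ of very singular solutions. By \eqref{U+-},
$0<\theta\le1$. We must show that $\theta=1$, so suppose that $\theta<1$. The
set of very singular solutions is invariant under \eqref{scale}. Hence there
are pairs $U_n,V_n$ such that
\begin{equation}\label{minim}
\inf_{x\in\R^N}\frac{V_n(x,1)}{U_n(x,1)}\to\theta .
\end{equation}
By \eqref{U+-} and Lemma \ref{lem:comp}, we may assume that they converge to
positive solutions $U,V$ of \eqref{eq:stable}. Clearly $V\ge\theta U$. If
$V\equiv\theta U$ for $0<t<1$, the identities \eqref{mass} for $U$ and $V$ give
$(\theta-\theta^q)\int_{1/2}^1\|\nabla U\|_q^q\,dt=0$. This is impossible,
because $U(t)$ is positive and integrable.

So $V>\theta U$ at some point $(x_0,t_0)$ with $t_0<1$. Since
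$V_n\ge\theta U_n$ everywhere, there is a compactly supported $w_0\in X$,
$w_0\not\equiv0$, such that
\[
V_n(t_0)\ge\theta U_n(t_0)+(1-\theta)w_0\qquad\text{for all large }n .
\]
Let $w$ be the solution of \eqref{eq:stable} with $w(t_0)=w_0$. By the
convexity of $|\xi|^q$, the function $\theta U_n+(1-\theta)w$ is a subsolution,
and so it stays below $V_n$. By \eqref{lower2}, \eqref{p} and \eqref{U+-}, we
have $w(1)\ge c\,\omega\ge c'U_n(1)$, with $c'>0$ independent of $n$. Thus
\[
V_n(1)\ge\big(\theta+(1-\theta)c'\big)U_n(1),
\]
which contradicts \eqref{minim}. This proves uniqueness. The unique solution is
invariant under rotations and under \eqref{scale}, which together with
\eqref{U+-} gives \eqref{U}.
\end{proof}

\section{Self-similar asymptotics}

In this section $q>q_*$, and we write $M_W(t)=\|W(t)\|_1$.

\begin{proof}[\bf Proof of Theorem \ref{th:basin}]
\emph{Sufficiency for $q<q_c$.} By Proposition \ref{prop:limit} and Theorem
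\ref{th:vss}, $u_R(1)\to U(1)$ in $L^1\cap L^\infty$ as $R\to\infty$. With
$R=t^{1/\alpha}$, this is the assertion.

\emph{Sufficiency for $q=q_c$.} Now $q+N(q-1)=\alpha$. By \eqref{semi}, for
$g\in X$ and $t\ge1$,
\begin{equation}\label{logint}
\int_0^ts^{-q/\alpha}\|e^{-s\L}g\|_\infty^{q-1}ds
\le C\|g\|_\infty^{q-1}+C\|g\|_1^{q-1}\log t .
\end{equation}
So \eqref{lower} with $g=u_0$ gives
\begin{equation}\label{Mlog}
M(t)\ge c(\log t)^{-1/(q-1)}\qquad\text{for }t\ge2 .
\end{equation}
By \cite[Theorem 2.5]{KW}, the mass of every solution with datum in $X$ tends
to zero when $q=q_c$. We apply \eqref{lower} from the initial time $t$ with
$g=u(t)$, and use $\|u(t)\|_\infty\le Ct^{-N/\alpha}M(t/2)$. This gives
\[
1\ge\frac{M(2t)}{M(t)}\ge\big(1+CM(t/2)^{q-1}\big)^{-1/(q-1)}\longrightarrow1 .
\]
Thus the monotone function $M$ is slowly varying, and $I(t)\sim tM(t)$ by
Karamata's theorem. The functions
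\[
v_R(x,t)=\frac{R^Nu(Rx,R^\alpha t)}{M(R^\alpha)}
\]
solve $\partial_tv_R+\L_Rv_R+M(R^\alpha)^{q-1}|\nabla v_R|^q=0$. By
\eqref{basin} and \eqref{Mlog}, $E(rR/2)=o(M(R^\alpha))$ for each $r>0$. Hence
\eqref{tail} shows that, for all $t,r>0$,
\[
\lim_{R\to\infty}\|v_R(t)\|_1=1,\qquad
\limsup_{R\to\infty}\int_{|x|>r}v_R(x,t)\,dx\le Cr^{-\alpha}t .
\]
Lemma \ref{lem:comp} applies with $\lambda=0$. Every limit $v$ satisfies
$v(t)=p_\alpha(t-\tau)*v(\tau)$, and $v(\tau)\to\delta_0$ as $\tau\to0$. So
$v=p_\alpha$. Therefore $v_R(1)\to p_\alpha(1)$ in $L^1\cap L^\infty$, and
$\nabla v_R(1)\to\nabla p_\alpha(1)$ in $L^q$. By \eqref{mass}, the second
limit means that
\[
-M'(t)=\|\nabla u(t)\|_q^q\sim\|\nabla p_\alpha(1)\|_q^q\,\frac{M(t)^q}{t}.
\]
Integration gives $M(t)\sim M_W(t)$, and the first limit then gives the
assertion.

\emph{Necessity.} Condition \eqref{basin} says that $E(r)=o(M_W(r^\alpha))$.
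Suppose that the convergence in $L^1$ holds, but
$E(r_n)\ge\eta M_W(r_n^\alpha)$ for some $\eta\in(0,1)$ and $r_n\to\infty$. Let
$g_n$ be the multiple of $\chi(x/r_n)u_0$ which has mass $\eta M_W(r_n^\alpha)$.
Then $g_n\le u_0$. Fix $K\ge1$ and put $t_n=(r_n/K)^\alpha$. By \eqref{lower2},
or by \eqref{lower} and \eqref{logint} if $q=q_c$, we have
\[
u(t_n)\ge c\,e^{-t_n\L}g_n
\]
for large $n$, with $c$ independent of $K$ and $n$. The function
$\psi=\chi(2x/r_n)$ equals $1$ on the support of $g_n$, and
$\|e^{-t_n\L}\psi-\psi\|_\infty\le Ct_nr_n^{-\alpha}=CK^{-\alpha}$. Moreover,
$\int W(t_n)\psi\,dx\le CK^{-\alpha}M_W(t_n)$ by \eqref{p} and \eqref{U}. Hence
\[
c\,(1-CK^{-\alpha})\,\eta\,M_W(r_n^\alpha)\le\int u(t_n)\psi\,dx
\le\big(CK^{-\alpha}+o(1)\big)M_W(t_n).
\]
As $n\to\infty$, $M_W(t_n)/M_W(r_n^\alpha)\to K^{\alpha\nu}$. We obtain
$c(1-CK^{-\alpha})\eta\le CK^{-\alpha(1-\nu)}$, which is false for large $K$.
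\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}, parts (c), (d) and (e)]
In all three cases,
\[
W(x,t)=M_W(t)\,t^{-N/\alpha}G(xt^{-1/\alpha})
\]
with a continuous positive function $G$. We first show that $M(t)\sim M_W(t)$
and that
\begin{equation}\label{Gt}
G_t(x):=\frac{t^{N/\alpha}u(t^{1/\alpha}x,t)}{M_W(t)}\longrightarrow G(x)
\quad\text{uniformly as }t\to\infty .
\end{equation}
In cases (c) and (d) this follows from Theorem \ref{th:basin}, since
\eqref{A0} gives $E(r)=O(r^{-\alpha})$.

In case (e) choose $\tilde q$ with $q_c<\tilde q<\min\{q,\alpha\}$. Since
$\nabla u$ is bounded, $u$ is a supersolution of the equation with the
nonlinearity $C|\nabla u|^{\tilde q}$. We repeat the proof of Lemma
\ref{lem:lower} for that equation, with $g=u(T)$. We have
$\|e^{-s\L}u(T)\|_\infty\le C(T+s)^{-N/\alpha}$, and
\[
\int_0^\infty s^{-\tilde q/\alpha}(T+s)^{-N(\tilde q-1)/\alpha}ds
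=CT^{(\beta-(N+1)\tilde q)/\alpha}\to0\qquad\text{as }T\to\infty .
\]
Therefore
\[
m_T\,e^{-(t-T)\L}u(T)\le u(t)\le e^{-(t-T)\L}u(T)\qquad\text{for }t\ge T,
\]
where $m_T>0$ and $m_T\to1$. In particular, $M_\infty\ge m_TM(T)>0$. The
convergence of the rescaled kernels, noted at the beginning of Section 3, gives
\[
t^{N/\alpha}\|e^{-(t-T)\L}u(T)-M(T)p_\alpha(t)\|_\infty\to0\qquad\text{as }t\to\infty .
\]
Letting $T\to\infty$, we obtain \eqref{Gt}.

It remains to control the relative error for large $|x|$. Integrating the
relation $M\sim M_W$, we find
\[
A(t)\sim A_*\,tM_W(t),\qquad A_*=\frac{c_\alpha}{1-\max\{\nu,0\}} .
\]
In each case $M_W(t)\le Ct^{-\nu}$ for large $t$, so \eqref{nusigma} gives
$tA(t)^{q-1}\le Ct^{\sigma/\alpha}$. By Proposition \ref{prop:far}, for every
$\e>0$ there is $K$ such that
\[
(1-\e)A_*\le|x|^\beta G_t(x)\le(1+\e)A_*\qquad\text{for }|x|\ge K\text{ and large }t .
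\]
By \eqref{Gt}, the limit $G$ satisfies the same inequalities. Hence
$|G_t/G-1|\le2\e/(1-\e)$ for $|x|\ge K$ and large $t$. For $|x|\le K$ the
function $G$ is bounded below, and \eqref{Gt} shows that $G_t/G\to1$ uniformly.
This proves \eqref{rel}.
\end{proof}

\end{document}
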